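\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bgh}{\hat{\mathbf{g}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{Secrecy Capacity of the Gaussian Diamond-Wiretap Channel to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fast-fading Gaussian diamond-wiretap channel, in which a source feeds $M$ relays over links of finite capacity and the relays transmit to a destination in the presence of an eavesdropper. Lee, Zhao, and Khisti found its secure degrees of freedom (d.o.f.) for two relays, with full and with no channel state information (CSI) about the eavesdropper. For more relays with full CSI, their bounds do not meet. We determine the secrecy capacity to within a constant for any number of relays, any link capacities, and any precision of the eavesdropper's CSI. The constant does not depend on the power, the link capacities, or the precision. The formula shows that a CSI error of order $P^{-\beta/2}$ is worth as much as full CSI for a fraction $\beta$ of the time and none for the rest.

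The converse refines the aligned image sets bound. It shows that every code can align signals at the eavesdropper in only one window of signal levels, whose width is the CSI precision. For achievability, we superimpose a CSI-aided layer on a blind layer and divide each link between them by a common threshold. We also show that the secure d.o.f.\ is unchanged by any finite number of generic eavesdroppers, and that the full-CSI formula holds for almost all fixed gains.
\end{abstract}

\section{Introduction}
The secrecy capacity of the wiretap channel with one transmitter is known from the work of Wyner \cite{Wyner} and of Csisz\'ar and K\"orner \cite{CK}. With several transmitters, jamming becomes useful \cite{TY}, and most sharp results concern the secure degrees of freedom (d.o.f.). Xie and Ulukus \cite{XU} found the sum secure d.o.f.\ of the Gaussian multiple access-wiretap channel when the eavesdropper's channel state information (CSI) is available. The case without it was treated in \cite{XUblind,MXU}. Constant-gap questions for such one-hop channels were studied in \cite{FW}.

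The diamond-wiretap channel adds a first hop, as in Schein's diamond network \cite{Schein}. A single source supplies the transmitters over finite links and can therefore correlate their signals. The degraded case was studied in \cite{LKdeg}. For the fading channel, Lee, Zhao, and Khisti \cite{LZK} proved that the secure d.o.f.\ with two relays and link d.o.f.'s $\alpha_1\ge\alpha_2$ is
\begin{align}
\min\Big\{\alpha_1+\alpha_2,\frac{\alpha_2+1}{2},1\Big\}\quad\text{and}\quad
\min\Big\{\alpha_1+\alpha_2,\frac{\alpha_1+\alpha_2+1}{3},\frac{\alpha_2+1}{2},1\Big\} \label{eq:old2}
\end{align}
with full CSI and with no eavesdropper's CSI, respectively. For $M$ relays with equal link d.o.f.\ $\alpha$, they settled the case with no eavesdropper's CSI. With full CSI they obtained
\begin{align}
\min\Big\{M\alpha,\frac{2M(M-1)+M^2\alpha}{2M^2-M+2},1\Big\}\le d_s\le \min\Big\{M\alpha,\frac{M-1}{M}(1+\alpha),1\Big\}, \label{eq:oldM}
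\end{align}
which leaves a gap for every $M>2$. Lee and Khisti \cite{LKtap} later allowed some links to be wiretapped, for equal links and no eavesdropper's CSI. We know of no work that closes the gap in \eqref{eq:oldM} or treats the range between the two CSI extremes.

In this paper, the relays know the eavesdropper's gains to $b$ bits, where $b$ may be anything from zero to full precision. We give a closed formula that is within a constant of the secrecy capacity for all $M$, all link capacities, and all $b$. It contains \eqref{eq:old2} and shows that the upper bound in \eqref{eq:oldM} is tight.

Our converse builds on two known ideas. One is the trade-off in \cite{LZK} between the message rate and the private randomness of a relay. The other is the count of colliding codewords introduced by Davoodi and Jafar \cite{DJ}, who also developed inequalities for signals cut at prescribed power levels \cite{DJsum}. Inserting the bound of \cite{DJ} into the argument of \cite{LZK} is not tight for intermediate precision. We therefore let the code, and even the transmitted codeword, choose the level at which signals are cut. The cost of this choice is absorbed by slack in the final inequalities, so no $\log\log P$ term remains.

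Our achievability proof uses four constituent schemes. Three are known: cooperative jamming \cite{XU,MXU}, blind cooperative jamming \cite{XUblind,MXU}, and computation for jamming \cite{LZK}. In the fourth, the source sends integers that sum to zero, so that they cancel at the eavesdropper. It combines zero-forcing \cite{KW} with computation at the source, which appears in other forms in \cite{HC,LZK,LKtap}.

Section \ref{sec:model} gives the model and Section \ref{sec:main} the results. Sections \ref{sec:conv} and \ref{sec:ach} contain the converse and the achievability proofs. Section \ref{sec:gen} treats several eavesdroppers and fixed gains, and Section \ref{sec:concl} concludes.

\section{System Model}\label{sec:model}
A source is connected to $M\ge2$ relays by orthogonal links of capacities $C_1\ge\dots\ge C_M\ge0$. The legitimate destination and the eavesdropper receive
\begin{align*}
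Y_1(t)=\sum_{k=1}^M h_k(t)X_k(t)+N_1(t),\qquad Y_2(t)=\sum_{k=1}^M g_k(t)X_k(t)+N_2(t),
\end{align*}
where the noises are independent standard Gaussians. Each relay obeys $\frac1n\sum_{t=1}^n X_k^2(t)\le P$, with $P\ge1$. Logarithms are to base two, and $[i:j]=\{i,\dots,j\}$.

Let $m=\lceil\frac12\log P\rceil$, fix a \emph{precision} $b\in[0:m]$, and put $\ell=m-b$. The relays and the destination know $\bh(t)$ and an estimate $\bgh(t)$ of $\bg(t)$. The triples $(\bh(t),\bg(t),\bgh(t))$ are i.i.d.\ over time. Their law may depend on $P$ and $b$, subject to the following conditions with constants $L,B\ge1$.
\begin{itemize}
\item[(A1)] $|h_k|,|g_k|,|\hat g_k|\in[1/L,L]$ and $|g_k-\hat g_k|\le L2^{-b}$.
\item[(A2)] Given all other coefficients, $h_k$ has a density bounded by $B$.
\item[(A3)] If $b<m$, then given all other coefficients, $g_k$ has a density bounded by $B2^b$.
\end{itemize}
The full-CSI model of \cite{LZK} is the case $b=m$, $\bgh=\bg$. Its model with no eavesdropper's CSI is the case $b=0$, $\bgh=(1,\dots,1)$, after enlarging $L$ by one. A typical intermediate case is $\bg=\bgh+2^{-b}\tilde\bg$, where $\tilde\bg$ has independent bounded entries with bounded densities and is independent of $(\bh,\bgh)$.

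In a code of length $n$ and rate $R$, the source randomly maps a uniform message $W\in[1:2^{nR}]$ to indices $J_k\in[1:2^{nC_k}]$, without using any CSI. Relay $k$ forms $X_k(t)$ from $(J_k,\bh^t,\bgh^t)$ and its private randomness. The destination decodes from $(Y_1^n,\bh^n,\bgh^n)$. A rate is achievable if the error probability and $\frac1nI(W;Y_2^n|\bh^n,\bg^n,\bgh^n)$ both tend to zero. The secrecy capacity $C_s$ is the supremum of achievable rates. The secure d.o.f.\ is $d_s=\lim C_s/m$ as $P\to\infty$ with $C_k/m\to\alpha_k$, $b/m\to\beta$, and $L,B$ fixed.

Unless stated otherwise, $c$ denotes a positive constant that depends only on $M,L,B$ and may change from line to line. We often use the bound
\begin{align}
H(Z)\le 2\,\E\log(1+|Z|)+2\qquad\text{for integer-valued } Z, \label{eq:int}
\end{align}
which is Gibbs' inequality for the distribution proportional to $(1+|z|)^{-2}$.

\section{Main Results}\label{sec:main}
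Let $\Sigma_p=C_1+\dots+C_p$ and $\Sigma=\Sigma_M$. For $p\in[1:M]$, define
\begin{align*}
\Phi_0&=\frac{(M-1)m+\Sigma-C_1}{M},\\
\Phi_p'&=\frac1M\Big[(M-1)m+\Sigma-\frac{\Sigma_p+(p-2)\ell}{p}\Big],\\
\Phi_p''&=\frac1{M+1}\Big[(M-1)m+\Sigma+\frac{(M-1)(p-1)b+M(\Sigma-\Sigma_p)}{(M-1)p+1}\Big],
\end{align*}
and let
\begin{align}
\Phi=\min\Big\{\Sigma,\ m,\ \Phi_0,\ \min_p\Phi_p',\ \min_p\Phi_p''\Big\}. \label{eq:Phi}
\end{align}

\begin{thm}\label{thm:gap}
For all $M\ge2$, all link capacities, all $P\ge1$, and all $b\in[0:m]$,
\begin{align*}
|C_s-\Phi|\le c,
\end{align*}
where $c$ depends only on $M$, $L$, and $B$. In particular, $d_s$ is given by \eqref{eq:Phi} with $(C_k,m,b,\ell)$ replaced by $(\alpha_k,1,\beta,1-\beta)$.
\end{thm}

The second theorem explains the formula. For a nonnegative vector $\ba$ with sum $a_\Sigma$ and largest entry $a_{\max}$, and for $x\ge0$, let
\begin{align*}
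F_x(\ba)&=\min\Big\{a_\Sigma,\ \frac{(M-1)x+a_\Sigma-a_{\max}}{M},\ x\Big\},\\
G_x(\ba)&=\min\Big\{F_x(\ba),\ \frac{(M-1)x+a_\Sigma}{M+1}\Big\}.
\end{align*}

\begin{thm}\label{thm:split}
With $\bC=(C_1,\dots,C_M)$,
\begin{align*}
\Phi=\max_{\mathbf 0\le\ba\le\bC}\big\{F_b(\ba)+G_\ell(\bC-\ba)\big\},
\end{align*}
and the maximum is attained at $a_k=\min\{C_k,\tau\}$ for some $\tau\geq 0$. In particular, $\Phi=F_m(\bC)$ when $b=m$, and $\Phi=G_m(\bC)$ when $b=0$.
\end{thm}

Both $F$ and $G$ are homogeneous of degree one in $(x,\ba)$. Hence, up to a constant, precision $b$ is equivalent to full CSI for a fraction $b/m$ of the time and no eavesdropper's CSI for the rest, with the links shared optimally between the two periods.

With full CSI, the theorems give
\begin{align}
d_s=\min\Big\{\sum_{k=1}^M\alpha_k,\ \frac{M-1+\sum_{k=2}^M\alpha_k}{M},\ 1\Big\}. \label{eq:full}
\end{align}
So the upper bound in \eqref{eq:oldM} is the secure d.o.f. One secure d.o.f.\ is reached at $\alpha=\frac1{M-1}$, while the lower bound in \eqref{eq:oldM} needs $\alpha=\frac{M+2}{M^2}$.

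For two relays, the terms $\Phi_1',\Phi_2'$ are at least $\Phi_0$, and $\Phi_1''$ is a weighted average of $\Phi_0$ and $\Sigma$. Therefore
\begin{align}
d_s=\min\Big\{\alpha_1+\alpha_2,\ \frac{\alpha_1+\alpha_2+1}{3}+\frac\beta9,\ \frac{\alpha_2+1}{2},\ 1\Big\}, \label{eq:two}
\end{align}
which joins the two formulas in \eqref{eq:old2}. For equal links, $\Phi_p'$ and $\Phi_p''$ are monotone in $p$, and
\begin{align*}
d_s=\min\Big\{M\alpha,\ \frac{M\alpha+M-1}{M+1}+\frac{(M-1)^2\beta}{(M+1)(M^2-M+1)},\ \frac{(M-1)(1+\alpha)}{M}-\frac{(M-2)(1-\beta)}{M^2},\ 1\Big\}.
\end{align*}

\begin{rem}
The bound of \cite{DJ} says that the entropy at the destination exceeds that at the eavesdropper by at most $\beta$ d.o.f. Used in the converse of \cite{LZK}, it gives \eqref{eq:two} with $\beta/3$ in place of $\beta/9$. This is why we need Lemma \ref{lem:loc} below.
\end{rem}

\section{Converse}\label{sec:conv}
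We prove $C_s\le\Phi+c$. The cut-set bound gives $C_s\le\Sigma$, so we turn to the other terms. Fix a sequence of codes that achieves $R$, and take $n$ large. We omit the superscript $n$ from signals. A subscript $-k$ collects all relays other than $k$, and a missing relay subscript collects all relays. Let $\cH=(\bh^n,\bgh^n)$. Given $\cH$, the vectors $\bg(1),\dots,\bg(n)$ are independent of each other and of $(W,J,X)$.

Define the integer signals
\begin{align*}
\bar X_k(t)=\lfloor X_k(t)\rfloor,\qquad \bar Y_1(t)=\lfloor\bh(t)\cdot\bar X(t)\rfloor,\qquad \bar Y_2(t)=\lfloor\bg(t)\cdot\bar X(t)\rfloor .
\end{align*}
For $i=1,2$ we have $|Y_i(t)-\bar Y_i(t)-N_i(t)|\le ML+1$. Conditionally on $(\cH,\bg^n)$, it follows that $I(W;Y_1|\bar Y_1)\le h(Y_1-\bar Y_1)-h(N_1)\le cn$. Also, $H(\bar Y_2|Y_2)\le H(\bar Y_2-\lfloor Y_2\rfloor)\le cn$ by \eqref{eq:int}. Fano's inequality and the secrecy constraint thus give
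\begin{align}
nR\le I(W;\bar Y_1|\cH,\bg^n)+cn,\qquad I(W;\bar Y_2|\cH,\bg^n)\le cn. \label{eq:fano}
\end{align}

\subsection{Locating the window of alignment}
Write $[x]_r=\lfloor2^{-r}x\rfloor$ for the part of $x$ above level $r$. For $\br\in[0:\ell]^n$ and $x\in\mathbb Z^{M\times n}$, put $|\br|=\sum_tr(t)$ and
\begin{align*}
Q_\br(x)=\Big([x_1(t)]_{r(t)+b},\dots,[x_M(t)]_{r(t)+b},\ [\bgh(t)\cdot x(t)]_{r(t)}\Big)_{t\in[1:n]}.
\end{align*}
Thus $Q_\br$ reveals every input above a window of $b$ levels, and one known linear combination within the window. The lemma says that, for a suitable window, the eavesdropper's signal has as much entropy as $Q_\br$ together with all levels below the window.

\begin{lem}\label{lem:loc}
There is a random vector $\br\in[0:\ell]^n$, a function of $(\bar X,\cH)$, such that with $\rho=\frac1n\E|\br|$ and $\delta=\log(2+\ell-\rho)$,
\begin{align}
H(\br)&\le2n\delta, \label{eq:Hr}\\
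H(\bar Y_2|\cH,\bg^n)&\ge H(Q_\br(\bar X)|\cH,\br)+n\rho-2n\delta-cn. \label{eq:loc}
\end{align}
\end{lem}

\begin{proof}
Let $O(x)=([x_k(t)]_m)_{k,t}$. The power constraint, \eqref{eq:int}, and Jensen's inequality give $H(O(\bar X))\le cn$. Fix $\cH$, and let $\mu$ be the conditional distribution of $\bar X$. Say that $x'$ \emph{collides} with $x$ if $O(x')=O(x)$ and $\lfloor\bg(t)\cdot x'(t)\rfloor=\lfloor\bg(t)\cdot x(t)\rfloor$ for all $t$. Put
\begin{align*}
\pi(x)=\sum_{x'}\mu(x')\Pr(x'\text{ collides with }x\mid\cH).
\end{align*}
Jensen's inequality, applied to the average over $\bg^n$, yields
\begin{align}
H(\bar Y_2,O(\bar X)|\cH,\bg^n)\ge\E[-\log\pi(\bar X)]. \label{eq:jensen}
\end{align}

Suppose $O(x')=O(x)$, and let $\Delta=x'-x$. Then $\|\Delta(t)\|_\infty<2^m$. The \emph{type} of $x'$ is the vector $\br$ in which $r(t)$ is the least element of $[0:\ell]$ with $\|\Delta(t)\|_\infty<2^{r(t)+b}$. A collision requires $|\bg(t)\cdot\Delta(t)|<1$ for all $t$. This has two consequences.

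First, if $r(t)\ge1$, then $|\Delta_k(t)|\ge2^{r(t)+b-1}$ for some $k$. By (A3), the requirement at time $t$ then has probability at most $4B2^{-r(t)}$. This bound is trivial if $r(t)=0$. So the collision probability is at most $(4B)^n2^{-|\br|}$.

Second, if a collision has positive probability, then (A1) gives $|\bgh(t)\cdot\Delta(t)|\le1+ML2^{r(t)}$. Hence $\|Q_\br(x')-Q_\br(x)\|_\infty\le\lambda$, where $\lambda=\lceil ML\rceil+2$.

For each fixed $\br$, the function
\begin{align*}
\mu_\br(z)=(2\lambda+1)^{-(M+1)n}\,\mu\{x':\|Q_\br(x')-z\|_\infty\le\lambda\}
\end{align*}
is a probability distribution on $\mathbb Z^{(M+1)n}$. The weights
\begin{align*}
w(\br)=\prod_{t=1}^n\frac1{(\ell-r(t)+1)(\ell-r(t)+2)}
\end{align*}
sum to at most one. Grouping the $x'$ by type, we obtain
\begin{align}
\pi(x)\le c^n\sum_\br2^{-|\br|}\mu_\br(Q_\br(x))\le c^n\max_\br\frac{2^{-|\br|}\mu_\br(Q_\br(x))}{w(\br)}. \label{eq:max}
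\end{align}

Now let $\br$ be the lexicographically first maximizer in \eqref{eq:max} at $x=\bar X$. By Gibbs' and Jensen's inequalities, $H(\br)\le\E[-\log w(\br)]\le2n\delta$. Gibbs' inequality for each value of $(\cH,\br)$ gives
\begin{align*}
\E[-\log\mu_\br(Q_\br(\bar X))]\ge H(Q_\br(\bar X)|\cH,\br).
\end{align*}
Substituting \eqref{eq:max} into \eqref{eq:jensen} and subtracting $H(O(\bar X))$ proves \eqref{eq:loc}.
\end{proof}

\subsection{Rate constraints within and below the window}
For the rest of this section, all information quantities are conditioned on $(\cH,\bg^n,\br)$. The symbol $\lesssim$ denotes an inequality up to an additive $cn\delta$, or up to $c\delta$ after division by $n$. Note that $\delta\ge1$. By \eqref{eq:Hr}, conditioning on $\br$ changes an entropy or a mutual information by at most $2n\delta$.

Define the sequences
\begin{align*}
T_k(t)&=[\bar X_k(t)]_{r(t)+b}, & D_k(t)&=[\bar X_k(t)]_{r(t)},\\
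Z_1(t)&=[\bh(t)\cdot\bar X(t)]_{r(t)}, & Z_2(t)&=[\bgh(t)\cdot\bar X(t)]_{r(t)}.
\end{align*}
Then $T_k$ is a function of $D_k$, $Z_1$ is a function of $\bar Y_1$, and $Q_\br(\bar X)=(T,Z_2)$. Counting the possible values at each time, using (A1), gives
\begin{align}
&H(Z_1|T)\lesssim nb,\qquad H(Z_1|D)\lesssim0, \label{eq:c1}\\
&H(\bar Y_1|Z_1)\le n\rho,\qquad H(\bar X_k|D_k)\le n\rho,\qquad H(\bar Y_2|T,Z_2)\lesssim n\rho, \label{eq:c2}\\
&H(D_k|Z_i,D_{-k})\lesssim0\quad(i=1,2),\qquad H(\bar X_k|\bar Y_1,\bar X_{-k})\lesssim0. \label{eq:c3}
\end{align}
For the last bound in \eqref{eq:c2}, note that $Z_2(t)$ confines $\bgh\cdot\bar X$ to an interval of length $2^{r(t)}$, and $T(t)$ confines $(\bg-\bgh)\cdot\bar X$ to an interval of length $ML2^{r(t)}$. The bounds in \eqref{eq:c3} use $|h_k|,|\hat g_k|\ge1/L$.

Let $\Lambda_k=(W,J,\bar X_{-k})$. Without the conditioning on $\br$, the signal $\bar X_k$ is independent of $\Lambda_k$ given $J_k$. Hence $I(\bar X_k;\Lambda_k|J_k)\lesssim0$. Since $T_k$ and $D_k$ are functions of $\bar X_k$,
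\begin{align}
H(D_k|T_k,J_k)\lesssim H(D_k|T_k,\Lambda_k),\qquad H(\bar X_k|D_k,J_k)\lesssim H(\bar X_k|D_k,\Lambda_k). \label{eq:ind}
\end{align}

Lemma \ref{lem:loc} and \eqref{eq:fano} give
\begin{align*}
H(T,Z_2)+n\rho\lesssim H(\bar Y_2)\lesssim H(\bar Y_2|W)\le H(T,Z_2|W)+H(\bar Y_2|T,Z_2,W).
\end{align*}
The last term is at most $H(\bar X|T,Z_2,W)$, and it is $\lesssim n\rho$ by \eqref{eq:c2}. Therefore
\begin{align}
I(W;T,Z_2)\lesssim0,\qquad n\rho\lesssim H(\bar X|T,Z_2,W). \label{eq:sec}
\end{align}

We now introduce the nonnegative quantities
\begin{align*}
y&=\tfrac1nI(W;Z_1|T), & a_k&=\tfrac1nI(J_k;D_k|T_k),\\
u&=\tfrac1n\max_kH(D_k|T_k,J_k), & v&=\tfrac1n\max_kH(\bar X_k|D_k,J_k).
\end{align*}
Here $y$ is the rate delivered within the window, and $a_k$ is the part of link $k$ spent there. The numbers $u$ and $v$ measure private randomness within and below the window. Since $na_k+I(J_k;\bar X_k|D_k)=I(J_k;\bar X_k|T_k)\le nC_k$, we have $a_k\le C_k$ and
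\begin{align}
H(D_k|T_k)\le n(a_k+u),\qquad H(\bar X_k|D_k)\le n\min\{C_k-a_k+v,\rho\}. \label{eq:ent}
\end{align}

\begin{lem}\label{lem:five}
For every $j\in[1:M]$,
\begin{align}
R&\lesssim y+\rho-v, \label{eq:a}\\
y&\lesssim b-u, \label{eq:b}\\
y&\lesssim\textstyle\sum_ka_k, \label{eq:c}\\
y&\lesssim\textstyle\sum_{k\ne j}(a_k+u), \label{eq:d}\\
R&\lesssim\textstyle\sum_{k\ne j}(a_k+u)+\sum_k\min\{C_k-a_k+v,\rho\}-\rho. \label{eq:e}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:fano}, \eqref{eq:sec}, and \eqref{eq:c2},
\begin{align*}
nR\lesssim I(W;T)+I(W;Z_1|T)+I(W;\bar Y_1|T,Z_1)\lesssim ny+n\rho-H(\bar Y_1|T,Z_1,W).
\end{align*}
For every $k$, using \eqref{eq:c1}, \eqref{eq:c3}, and \eqref{eq:ind} in turn,
\begin{align*}
H(\bar Y_1|T,Z_1,W)\ge H(\bar Y_1|Z_1,D_k,\Lambda_k)\gtrsim H(\bar Y_1|D_k,\Lambda_k)\gtrsim H(\bar X_k|D_k,\Lambda_k)\gtrsim H(\bar X_k|D_k,J_k).
\end{align*}
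This proves \eqref{eq:a}. The same three facts give $ny\lesssim nb-H(Z_1|T,W)$ and
\begin{align*}
H(Z_1|T,W)\ge H(Z_1|T_k,\Lambda_k)\gtrsim H(D_k|T_k,\Lambda_k)\gtrsim H(D_k|T_k,J_k),
\end{align*}
which proves \eqref{eq:b}.

Next, $ny\lesssim I(W;D|T)$ by \eqref{eq:c1}. The chain rule and \eqref{eq:ind} give
\begin{align*}
I(W;D|T)\le\sum_k\big[H(D_k|T_k)-H(D_k|T_k,\Lambda_k)\big]\lesssim n\sum_ka_k,
\end{align*}
which proves \eqref{eq:c}. By \eqref{eq:c3} and \eqref{eq:ent},
\begin{align}
H(D|T,Z_2)\lesssim H(D_{-j}|T)\le n\sum_{k\ne j}(a_k+u). \label{eq:D}
\end{align}
Since $I(W;D|T)\le I(W;Z_2|T)+H(D|T,Z_2)$, \eqref{eq:sec} and \eqref{eq:D} prove \eqref{eq:d}. Finally, both parts of \eqref{eq:sec} give
\begin{align*}
nR\lesssim I(W;\bar X)\lesssim I(W;\bar X|T,Z_2)\lesssim H(D|T,Z_2)+\sum_kH(\bar X_k|D_k)-n\rho,
\end{align*}
and \eqref{eq:e} follows from \eqref{eq:D} and \eqref{eq:ent}.
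\end{proof}

\subsection{Proof for the converse part of Theorem \ref{thm:gap}}
Put $\sigma=\ell-\rho\ge0$, so that $b+\rho=m-\sigma$ and $\delta=\log(2+\sigma)$. Adding \eqref{eq:a} and \eqref{eq:b} gives
\begin{align}
R\lesssim m-\sigma-u-v. \label{eq:f1}
\end{align}
In \eqref{eq:e}, take $j=1$. Bound the minimum by $\rho$ for $k=1$ and by its first argument for $k\neq1$. This gives $R\lesssim\Sigma-C_1+(M-1)(u+v)$. Adding $M-1$ times \eqref{eq:f1},
\begin{align}
MR\lesssim M\Phi_0-(M-1)\sigma. \label{eq:f2}
\end{align}

Now choose $j$ to maximize $a_j$, and put $\tau=a_j$. For every $p\in[1:M]$, we have $\sum_ka_k\le p\tau+\Sigma-\Sigma_p$. We obtain four inequalities:
\begin{align}
(M+1)R&\lesssim y+\Sigma-\tau+(M-1)(m-\sigma), \label{eq:I}\\
R&\lesssim y+\ell-\sigma, \label{eq:II}\\
y&\lesssim p\tau+\Sigma-\Sigma_p, \label{eq:III}\\
My&\lesssim(p-1)\tau+\Sigma-\Sigma_p+(M-1)b. \label{eq:IV}
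\end{align}
Indeed, \eqref{eq:e} implies $R\lesssim\Sigma-\tau+(M-1)u+Mv-\rho$. Adding $M$ times \eqref{eq:a} and $M-1$ times \eqref{eq:b} yields \eqref{eq:I}. Inequalities \eqref{eq:II} and \eqref{eq:III} follow from \eqref{eq:a} and \eqref{eq:c}. Inequality \eqref{eq:IV} is \eqref{eq:d} plus $M-1$ times \eqref{eq:b}.

Add \eqref{eq:I}, \eqref{eq:II}, and \eqref{eq:IV} with weights $p-1$, $M-p+1$, and $1$. Both $y$ and $\tau$ cancel, leaving
\begin{align}
MpR\lesssim Mp\,\Phi_p'-\big[(p-1)(M-1)+M-p+1\big]\sigma. \label{eq:f3}
\end{align}
Add \eqref{eq:III} and \eqref{eq:IV} with weights $M-p+1$ and $p-1$ to get
\begin{align*}
\big((M-1)p+1\big)(y-\tau)\lesssim(M-1)(p-1)b+M(\Sigma-\Sigma_p).
\end{align*}
Substitution into \eqref{eq:I} gives
\begin{align}
(M+1)R\lesssim(M+1)\Phi_p''-(M-1)\sigma. \label{eq:f4}
\end{align}

By \eqref{eq:f1}, \eqref{eq:f2}, \eqref{eq:f3}, and \eqref{eq:f4}, each $\phi\in\{m,\Phi_0,\Phi_p',\Phi_p''\}$ satisfies
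\begin{align*}
R\le\phi-\frac{\sigma}{M^2}+c\log(2+\sigma).
\end{align*}
The sum of the last two terms is bounded above uniformly in $\sigma\ge0$. Hence $C_s\le\Phi+c$. \hfill$\blacksquare$

\section{Achievability}\label{sec:ach}
We show that for every $\mathbf 0\le\ba\le\bC$,
\begin{align}
C_s\ge F_b(\ba)+G_\ell(\bC-\ba)-c. \label{eq:ach}
\end{align}
We then prove Theorem \ref{thm:split}, which completes the proof of Theorem \ref{thm:gap}.

Relay $k$ sends
\begin{align*}
X_k=\kappa\,(2^\ell X_k^\up+X_k^\dn).
\end{align*}
The upper layer $X^\up$ occupies the top $b$ levels and uses $\bgh$. The lower layer $X^\dn$ occupies the remaining $\ell$ levels and does not use $\bgh$. Its noise also hides the part of the upper layer that leaks through the estimation error.

Message symbols $V$ and noise symbols $U$ are independent and uniform on $[0:q-1]$. We take $q=\lceil2^b/M\rceil$ in the upper layer and $q=\lceil2^\ell/M\rceil$ in the lower layer. A sum of at most $M$ symbols of one layer can then be described with $b$ or $\ell$ bits, respectively. In every scheme $|X_k^\up|\le c2^b$ and $|X_k^\dn|\le c2^\ell$, so a constant $\kappa>0$ meets the power constraint.

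Symbols stay fixed during a block of $n_0$ channel uses, while the coefficients vary. Put $\theta_k=h_k/\hat g_k$ and $\vartheta_k=h_k/g_k$. Below, $S$ is a set of $s$ relays, and relays for which no signal is specified send zero in that layer. The upper layer is either silent or uses one of the following two schemes.

\subsubsection*{Scheme 1. Cooperative jamming \cite{XU,MXU}}
Here $s\ge1$ and $n_0=s(M-1)+1$. Relay $k\in S$ receives $V_{kj}$ for all $j\ne k$. Every relay $k$ generates $U_k$ and sends
\begin{align*}
X_k^\up=\frac{U_k}{h_k}+\frac{1\{k\in S\}}{\hat g_k}\sum_{j\ne k}\frac{V_{kj}}{\theta_j}.
\end{align*}
With $A_j=U_j+\sum_{k\in S\setminus\{j\}}V_{kj}$, this gives
\begin{align}
\bh\cdot X^\up=\sum_jU_j+\sum_{k\in S}\sum_{j\ne k}\frac{\theta_k}{\theta_j}V_{kj},\qquad \bgh\cdot X^\up=\sum_j\frac{A_j}{\theta_j}. \label{eq:s1}
\end{align}

\subsubsection*{Scheme 2. Zero-sum forwarding}
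Here $s\ge2$ and $n_0=s-1$. Fix $j\in S$. The message symbols are $V_k$ for $k\in S\setminus\{j\}$, and the source computes $V_j=-\sum_{k\in S\setminus\{j\}}V_k$. Each relay $k\in S$ receives $V_k$ and sends $X_k^\up=V_k/\hat g_k$. Then
\begin{align}
\bh\cdot X^\up=\sum_{k\in S\setminus\{j\}}(\theta_k-\theta_j)V_k,\qquad\bgh\cdot X^\up=0. \label{eq:s2}
\end{align}

The lower layer is never silent. It uses one of the next two schemes.

\subsubsection*{Scheme 3. Blind cooperative jamming \cite{XUblind,MXU}}
Here $n_0=M$. One relay $k$ receives $V_1,\dots,V_{M-1}$, and $V_M=0$. Every relay $j$ generates $U_j$ and sends $X_j^\dn(t)=(U_j+1\{j=k\}V_t)/h_j(t)$ at time $t\in[1:M]$. The destination sees $V_t+\sum_jU_j$. The noise symbols reach the eavesdropper as $\sum_jU_j/\vartheta_j$. The \emph{idle} version of this scheme sets all $V_t=0$ and uses no link.

\subsubsection*{Scheme 4. Computation for jamming \cite{LZK}}
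Here $n_0=1$. The source generates $U$ and sends $V+U$ to relay $i$ and $U$ to relay $j\ne i$. They transmit $(V+U)/h_i$ and $-U/h_j$. The destination sees $V$. The noise symbol reaches the eavesdropper as $(1/\vartheta_i-1/\vartheta_j)U$.

Counting $b$ or $\ell$ bits for each symbol gives the following values per channel use. The silent and idle schemes have zero rate and zero load.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
Scheme & Nominal rate & Load on each link used\\\hline
1 & $\frac{s(M-1)}{s(M-1)+1}\,b$ & $\frac{M-1}{s(M-1)+1}\,b$\\
2 & $b$ & $\frac{1}{s-1}\,b$\\
3 & $\frac{M-1}{M}\,\ell$ & $\frac{M-1}{M}\,\ell$\\
4 & $\ell$ & $\ell$
\end{tabular}
\end{center}

\subsection{Superposition of two schemes}
The following estimate, in the spirit of \cite{OW}, lets us recover integers at a constant cost.

\begin{lem}\label{lem:rec}
Let $\varphi_1,\dots,\varphi_{n_0}$ be linearly independent Laurent polynomials in a vector of variables $\xi$. Let $\xi(1),\dots,\xi(n_0)$ be i.i.d. Suppose that each coordinate is bounded away from zero and infinity and has a bounded density given the other coordinates. Let $z\in\mathbb Z^{n_0}$ be random, and let
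\begin{align*}
Y(t)=\sum_i\varphi_i(\xi(t))z_i+\epsilon(t),\qquad t\in[1:n_0],
\end{align*}
where $\E\epsilon^2(t)$ is bounded. Then $H(z|Y^{n_0},\xi^{n_0})$ is bounded by a constant that depends only on the $\varphi_i$ and these bounds. No independence of $\epsilon$ is required.
\end{lem}

\begin{proof}
Let $\Gamma=[\varphi_i(\xi(t))]_{t,i}$. By linear independence, $\det\Gamma$ is a nonzero Laurent polynomial in the coordinates of $\xi^{n_0}$. If a real random variable $\zeta$ has density at most $B'$, then $\E\log|\zeta-\omega|\ge-2B'\log e$ for every complex $\omega$. Factor $\det\Gamma$ in one variable, apply this bound conditionally on the other variables, and repeat with the leading coefficient. This bounds $\E\log|\det\Gamma|$ from below.

The entries of $\Gamma$ are bounded, so Cramer's rule bounds $\E\log(1+\|\Gamma^{-1}\|)$ from above. Rounding $\Gamma^{-1}Y^{n_0}$ recovers each $z_i$ up to an integer error of size at most $\|\Gamma^{-1}\|\,\|\epsilon\|+1$. Apply \eqref{eq:int} to these errors.
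\end{proof}

By (A1) and (A2), both $\theta$ and $\vartheta$ satisfy the conditions on $\xi$.

\begin{lem}\label{lem:sup}
Superimpose any upper scheme on any lower scheme. If the links can carry the sum of the two loads, then the sum of the two nominal rates, less $c$, is an achievable secrecy rate.
\end{lem}

\begin{proof}
Use frames whose length $n_1$ is the product of the two block lengths. Let $V$ collect all message symbols of a frame, and let $U^\up$ and $U^\dn$ collect the noise symbols of the two layers. Let $A$ collect the sums $A_j$ of Scheme 1. For the other upper schemes, $A$ and $U^\up$ are empty. All quantities below refer to one frame and are conditioned on its channel coefficients.

The signal $Y_1/(\kappa2^\ell)$ equals $\bh\cdot X^\up$ plus an error of bounded second moment. In the expression for $\bh\cdot X^\up$ in \eqref{eq:s1} or \eqref{eq:s2}, the $n_0$ coefficients are linearly independent functions of $\theta$. By Lemma \ref{lem:rec}, the integers that they multiply have equivocation at most $c$. Given these integers, the destination subtracts the upper layer. It then sees each lower message symbol in noise of bounded variance, after subtracting the last observation of the block in Scheme 3. By \eqref{eq:int}, $H(V|Y_1)\le c$. This argument does not use $\bg$.

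For the eavesdropper,
\begin{align}
I(V;Y_2)\le I(V;A)+h(Y_2|A)-h(Y_2|A,V). \label{eq:leak}
\end{align}
Given $V$, the vectors $A$ and $U^\up$ determine each other. Thus $I(V;A)=H(A)-H(U^\up)\le c$, since each $A_j$ takes at most $2^b$ values and $H(U_j)\ge b-\log M$.

Next, $A$ determines $\bgh\cdot X^\up$, and
\begin{align*}
Y_2-\kappa2^\ell\,\bgh\cdot X^\up=\kappa2^\ell(\bg-\bgh)\cdot X^\up+\kappa\,\bg\cdot X^\dn+N_2
\end{align*}
has second moment at most $c4^\ell$ by (A1). Hence $h(Y_2|A)\le n_1\ell+c$.

Finally, $U^\dn$ consists of exactly $n_1$ symbols. Given $(U^\up,V)$, Lemma \ref{lem:rec} with $\xi=\vartheta$ shows that $Y_2$ leaves at most $c$ bits of uncertainty about them. Therefore
\begin{align*}
h(Y_2|A,V)=I(U^\dn;Y_2|U^\up,V)+h(N_2^{n_1})\ge n_1\ell-c.
\end{align*}
So \eqref{eq:leak} gives $I(V;Y_2)\le c$.

Successive frames form a memoryless wiretap channel with finite input $V$, whose outputs include the coefficients known to each receiver. By \cite{CK}, a wiretap code at the source achieves $I(V;Y_1)-I(V;Y_2)\ge H(V)-c$ bits per frame. Each symbol of $V$ has entropy within $\log M$ of its nominal value, which proves the lemma.
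\end{proof}

\subsection{Proof for the achievability part of Theorem \ref{thm:gap}}
We first time-share within each layer.

\begin{lem}\label{lem:ts}
With link loads at most $\ba$, time-sharing among the upper schemes attains the nominal rate $F_b(\ba)$, and time-sharing among the lower schemes attains the nominal rate $G_\ell(\ba)$.
\end{lem}

\begin{proof}
A layer of depth zero has rate zero, so assume that the layer in question has positive depth.

\emph{Upper layer.} Put $R=F_b(\ba)$ and $x_0=(M-1)(b-R)$. For $0\le x<a_{\max}$, let $S(x)=\{k:a_k>x\}$. Divide this range into finitely many intervals on which $S(x)$ is constant and which do not straddle $x_0$. Consider one such interval, of length $\eta$, with $|S(x)|=s$.
\begin{itemize}
\item If it lies below $x_0$, run Scheme 1 on $S(x)$ for a time fraction $(s+\frac1{M-1})\eta/b$. The rate is $s\eta$.
\item If it lies above $x_0$, run Scheme 2 on $S(x)$ for a time fraction $(s-1)\eta/b$. The rate is $(s-1)\eta$. Nothing is sent if $s=1$.
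\end{itemize}
Each link in $S(x)$ is loaded by at most $\eta$, so the total loads are at most $\ba$. All intervals together would give the rate $\min\{a_\Sigma,a_\Sigma-a_{\max}+x_0\}$, which is at least $R$ by the definition of $F_b$. Stop when the rate reaches $R$. The time used is at most $(R+\frac{x_0}{M-1})/b=1$. Remain silent for the rest.

\emph{Lower layer.} Put $R=G_\ell(\ba)$, $R_4=\max\{0,MR-(M-1)\ell\}$, and $R_3=R-R_4$. Then $0\le R_3\le(M-1)(\ell-R)$. The definition of $G_\ell$ gives
\begin{align*}
a_\Sigma\ge R_3+2R_4,\qquad a_\Sigma-a_{\max}\ge R_4 .
\end{align*}
Hence $\sum_k\min\{a_k,R_4\}\ge2R_4$, as one sees by checking whether no entry, one entry, or several entries exceed $R_4$. Choose $0\le a_k'\le\min\{a_k,R_4\}$ with sum $2R_4$.

A vector in $[0,1]^M$ with sum two is a convex combination of indicator vectors of pairs. Thus Scheme 4, shared among pairs, attains rate $R_4$ with loads $a_k'$ in time $R_4/\ell$. The remaining link capacity is at least $R_3$. So Scheme 3, shared among single relays, attains rate $R_3$ in time $\frac{MR_3}{(M-1)\ell}$. The total time is $(R+\frac{R_3}{M-1})/\ell\le1$. Use the idle scheme for the rest.
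\end{proof}

Apply Lemma \ref{lem:ts} to the upper layer with $\ba$ and to the lower layer with $\bC-\ba$. Run each pair of an upper and a lower scheme for the product of their time fractions, with independent messages for different pairs. Loads and nominal rates add, so Lemma \ref{lem:sup} gives \eqref{eq:ach}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:split}}
For any $\mathbf 0\le\ba\le\bC$, put $y=F_b(\ba)$, $R=y+G_\ell(\bC-\ba)$, and $\tau=a_{\max}$. The definitions of $F$ and $G$ give $R\le\min\{\Sigma,m,\Phi_0\}$. They also give \eqref{eq:I}--\eqref{eq:IV} with $\sigma=0$ and no error term. The combinations that led to \eqref{eq:f3} and \eqref{eq:f4} then show that $R\le\Phi$.

For the other direction, take $\tau\in[0,C_1]$ and $a_k=\min\{C_k,\tau\}$, and write $f=\sum_ka_k$. Then
\begin{align*}
F:=F_b(\ba)=\min\{f,F_*,b\},\qquad G:=G_\ell(\bC-\ba)=\min\{\gamma_1,\gamma_2,\gamma_3,\ell\},
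\end{align*}
where
\begin{align*}
F_*&=\frac{(M-1)b+f-\tau}{M}, & \gamma_1&=\Sigma-f,\\
\gamma_2&=\frac{(M-1)\ell+\Sigma-f-C_1+\tau}{M}, & \gamma_3&=\frac{(M-1)\ell+\Sigma-f}{M+1}.
\end{align*}
Set $C_{M+1}=0$ and choose $p\in[1:M]$ with $C_{p+1}\le\tau\le C_p$. Then $f=p\tau+\Sigma-\Sigma_p$. Direct substitution gives
\begin{align}
&f+\gamma_1=\Sigma,\qquad F_*+\gamma_2=\Phi_0, \label{eq:id1}\\
&F_*+\gamma_3=\Phi_p''\quad\text{if }f=F_*, \label{eq:id2}\\
&F_*+\ell=\Phi_p'\quad\text{if }\gamma_3=\ell. \label{eq:id3}
\end{align}
In \eqref{eq:id2}, the hypothesis means $\tau=\frac{(M-1)(b-\Sigma+\Sigma_p)}{(M-1)p+1}$. In \eqref{eq:id3}, it means $p\tau=\Sigma_p-2\ell$.

The inequality $f\le F_*$ is equivalent to $(M-1)f+\tau\le(M-1)b$. It holds at $\tau=0$, and it implies $f\le b$. If it holds at $\tau=C_1$, then $F=\Sigma\ge\Phi$ there and we are done. Otherwise there is a $\tau_1$ at which $F=f=F_*$, and $f\ge F_*$ for all $\tau\ge\tau_1$.

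Let $\gamma=\min\{\gamma_1,\gamma_2,\gamma_3\}$. If $\gamma\le\ell$ at $\tau_1$, then \eqref{eq:id1} and \eqref{eq:id2} show that $F+G$ equals $\Sigma$, $\Phi_0$, or $\Phi_p''$ there.

If $\gamma>\ell$ at $\tau_1$, increase $\tau$ until $\gamma=\ell$. This is possible because $\gamma_1=0$ at $\tau=C_1$. At that point $G=\ell$ and $F=\min\{F_*,b\}$. Moreover $\gamma_2=\ell$ or $\gamma_3=\ell$, because $\gamma_1=\ell$ implies $\gamma_3\le\ell$. By \eqref{eq:id1} and \eqref{eq:id3}, $F+G$ equals $m$, $\Phi_0$, or $\Phi_p'$.

In every case $F+G\ge\Phi$. The last sentence of the theorem follows because $F_0=G_0=0$ and both functions are nondecreasing in $\ba$. \hfill$\blacksquare$

\section{Generalization to Several Eavesdroppers and to Fixed Gains}\label{sec:gen}
\subsection{Several eavesdroppers}
Suppose there are $K$ non-colluding eavesdroppers, with gains $\bg_e$ and estimates $\bgh_e$ for $e\in[1:K]$, and that the secrecy constraint must hold for each. Assume (A1)--(A3) for each of them, where the conditioning now includes the coefficients of all eavesdroppers. Assume also that for $e\ge2$, each $\hat g_{ek}$ has a density bounded by $B$ given $\bh$ and all other estimates.

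\begin{thm}\label{thm:many}
For every finite $K$, the secure d.o.f.\ is the same as in Theorem \ref{thm:gap}.
\end{thm}

\begin{proof}
For the converse, keep one eavesdropper and include all estimates in $\cH$.

For achievability, the lower schemes need no change. We modify the upper schemes by asymptotic alignment \cite{CJ}, which was applied to compound wiretap channels in \cite{Khisti}. Put $\theta_k=h_k/\hat g_{1k}$ and $\eta_{ek}=\hat g_{ek}/\hat g_{1k}$, so that $\eta_{1k}=1$. The variables $\theta_k$ and $\eta_{ek}$, $e\ge2$, satisfy the conditions of Lemma \ref{lem:rec}.

Let $\Omega_\nu$ be the set of monomials in the $\eta_{ek}$, $e\ge2$, with all exponents in $[0:\nu-1]$. Replace each upper symbol $V$ by $\langle V\rangle=\sum_{\omega\in\Omega_\nu}\omega V_\omega$ with independent symbols $V_\omega$, and likewise for $U$. Multiply the block length by $|\Omega_\nu|$. Scheme 1, run with $\bgh_1$, now gives
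\begin{align*}
\bh\cdot X^\up&=\sum_j\langle U_j\rangle+\sum_{k\in S}\sum_{j\ne k}\frac{\theta_k}{\theta_j}\langle V_{kj}\rangle,\\
\bgh_e\cdot X^\up&=\sum_j\frac1{\theta_j}\Big(\eta_{ej}\langle U_j\rangle+\sum_{k\in S\setminus\{j\}}\eta_{ek}\langle V_{kj}\rangle\Big).
\end{align*}

Scheme 2 is replaced by a variant with common noise. Fix distinct $i,j\in S$, and include $\zeta=\theta_i/\theta_j$ among the generators of $\Omega_\nu$. Relay $i$ receives the sums $V_{i\omega}+U_\omega$ and sends $\langle V_i+U\rangle/\hat g_{1i}$. Relay $j$ receives the $U_\omega$ and sends $-\zeta\langle U\rangle/\hat g_{1j}$. Every other $k\in S$ receives the $V_{k\omega}$ and sends $\langle V_k\rangle/\hat g_{1k}$. Then
\begin{align*}
\bh\cdot X^\up=\sum_{k\in S\setminus\{j\}}\theta_k\langle V_k\rangle,\qquad
\bgh_e\cdot X^\up=(\eta_{ei}-\zeta\eta_{ej})\langle U\rangle+\sum_{k\in S\setminus\{j\}}\eta_{ek}\langle V_k\rangle .
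\end{align*}

Both schemes keep their nominal rates and loads. In both, the monomials at the destination are distinct and their number equals the block length, so Lemma \ref{lem:rec} applies as before.

For eavesdropper $e$, let $A$ be the vector of integer coefficients of $\bgh_e\cdot X^\up$, viewed as a formal Laurent polynomial. Given $V$, it determines $U^\up$, because multiplication by a nonzero polynomial is injective. It has at most $|\Omega_{\nu+1}|$ entries for every $|\Omega_\nu|$ noise symbols, and each entry takes at most $c2^b$ values. Thus, per block,
\begin{align*}
H(A)-H(U^\up)\le M\big(|\Omega_{\nu+1}|-|\Omega_\nu|\big)b+c_\nu,
\end{align*}
where $c_\nu$ does not depend on $P$. The other two terms in \eqref{eq:leak} are bounded as in Lemma \ref{lem:sup}, with constants that may now depend on $\nu$ and $K$.

For a memoryless channel with finitely many eavesdropper outputs $Y_{2,e}$, the rate $I(V;Y_1)-\max_eI(V;Y_{2,e})$ is achievable \cite{LKPS}. The loss in d.o.f.\ is therefore at most $M(|\Omega_{\nu+1}|/|\Omega_\nu|-1)$, which tends to zero as $\nu\to\infty$.
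\end{proof}

\subsection{Fixed gains}
\begin{thm}\label{thm:fixed}
Suppose there is one eavesdropper, and the gains $(\bh,\bg)$ are constant and known to the relays and the destination. Then the secure d.o.f.\ is given by \eqref{eq:full} for Lebesgue-almost all $(\bh,\bg)$.
\end{thm}

\begin{proof}
When $b=m$, the converse uses only (A1), so it holds for all nonzero gains.

For achievability, we replace the block of $n_0$ channel uses by real interference alignment \cite{Motahari}. We use the following consequence of the extremality theorem of Kleinbock and Margulis \cite{KM}. If $\varphi_1,\dots,\varphi_{n_0}$ are linearly independent Laurent polynomials, then for almost every $\theta$ and every $\varepsilon>0$ there is $\kappa'>0$ such that
\begin{align*}
\Big|\sum_iz_i\varphi_i(\theta)\Big|\ge\kappa'\|z\|_\infty^{-(n_0-1)-\varepsilon}\qquad\text{for all nonzero }z\in\mathbb Z^{n_0}.
\end{align*}

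Run Scheme 1 or 2 in a single channel use, with no lower layer. Take $q=\lfloor P^{(1-\varepsilon)/(2n_0)}\rfloor$ and $X_k=\kappa\sqrt P\,X_k^\up/q$. The constellation at the destination has minimum distance at least a constant times $\sqrt P\,q^{-n_0-\varepsilon}$, which tends to infinity. Fano's inequality gives $I(V;Y_1)=H(V)-o(\log P)$. Also $I(V;Y_2)\le I(V;A)\le M\log M$.

Thus each scheme attains, in d.o.f., $1-\varepsilon$ times its tabulated rate and loads with $b=1$. Apply Lemma \ref{lem:ts} and let $\varepsilon\to0$.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have determined the secrecy capacity of the fading Gaussian diamond-wiretap channel to within a constant, for any number of relays, any link capacities, and any precision of the eavesdropper's CSI. With full CSI, zero-sum forwarding shows that the upper bound of \cite{LZK} is tight. With $b$ bits of precision, alignment at the eavesdropper is confined to a window of $b$ levels, and it is optimal to within a constant to place that window at the top.

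We have not optimized the dependence of the constant on $M$, $L$, and $B$. Our results also do not cover multi-antenna receivers, relays with different CSI precisions, or fixed gains that are known only imperfectly.

\end{document}
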